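\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lb}{\underline{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ep}{\varepsilon}

\title[Critical damping and absorbing nonlinearity]{Sharp energy decay and self-similar asymptotics for the wave equation with critical space-dependent damping and absorbing nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

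\begin{abstract}
We determine the large time behavior of the energy for the equation
$\partial_t^2u-\Delta u+a(x)\partial_tu+|u|^{p-1}u=0$ in $\R^n$, $n\ge3$,
with the critical damping $a(x)\sim\mu/|x|$ and compactly supported data of arbitrary size.
Put $\nu=\max\{n,\frac{4}{p-1}+2-n\}$.
If $\mu<\nu$, the energy concentrates near the light cone and equals $(E_\infty+o(1))t^{-\mu}$, however close $p$ is to $1$.
If $\mu>\nu$, every solution is asymptotically self-similar in the energy norm, and the profiles solve a hyperbolic equation.
Above, at, and below the exponent $1+\frac{2}{n-1}$, they are respectively an explicit linear wave, the same wave with a logarithmic factor, and nonlinear self-similar solutions supported in the light cone.
Each of these rates is attained by an open and dense set of data.
\end{abstract}

\maketitle

\section{Introduction}
We consider the Cauchy problem
\begin{equation}\label{dw}
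\left\{\begin{array}{ll}
\partial_t^2u-\Delta u+a(x)\partial_tu+|u|^{p-1}u=0,&t>0,\ x\in\R^n,\\
u(0,x)=u_0(x),\quad \partial_tu(0,x)=u_1(x),&x\in\R^n,
\end{array}\right.
\end{equation}
for a real-valued function $u$, where
\begin{equation}\label{p}
n\ge3,\qquad 1<p\le\frac{n}{n-2}.
\end{equation}
The coefficient $a\in C(\R^n)$ is nonnegative, and for some $\mu\ge0$ and $\delta\in(0,1/2)$ we assume
\begin{equation}\label{A}
\Bigl|a(x)-\frac{\mu}{|x|}\Bigr|\le C|x|^{-1-\delta}\quad(|x|\ge1),
\qquad a>0\ \text{on $\R^n$ if $\mu>0$}.
\end{equation}
The main example is $a(x)=\mu\langle x\rangle^{-1}$. The case $\mu=0$ contains all coefficients $O(\langle x\rangle^{-\alpha})$ with $\alpha>1$. The energy
\[
E[u](t)=\int e(t,x)\,dx,\qquad
e=\frac12\bigl(|\partial_tu|^2+|\nabla u|^2\bigr)+\frac{|u|^{p+1}}{p+1},
\]
satisfies $\frac{d}{dt}E[u]=-\int a|\partial_tu|^2dx$. Our purpose is to find its exact decay rate and the mechanism which produces that rate.

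Let us recall what is known for $a(x)\sim|x|^{-\alpha}$. For the linear equation, the energy decays if $\alpha\le1$ (Matsumura \cite{Ma}), and in general it does not if $\alpha>1$ (Mochizuki \cite{Mo}; see also \cite{MN}). In the critical case $\mu\langle x\rangle^{-1}\le a\le C\langle x\rangle^{-1}$, Ikehata, Todorova, and Yordanov \cite{ITY} proved for compactly supported data that the energy is $O(t^{-\mu})$ if $1<\mu<n$, and $O(t^{-n+\ep})$ if $\mu\ge n$.

For the absorbing nonlinearity, the theory has been developed mainly for $0\le\alpha<1$. After the works \cite{INZ,Ni,TY}, Wakasugi \cite{Wa} obtained upper bounds for the energy in terms of $\alpha$, $p$, and the spatial decay of the data. He posed their optimality as an open problem and stressed its difficulty below the Fujita exponent $1+\frac{2}{n-\alpha}$. In this range of $\alpha$, the solution is expected to follow a parabolic equation. For the heat equation with absorption, the typical profiles are a Gaussian, a Gaussian with a logarithmic factor, and the very singular solution \cite{BPT,EK,GV}. Counterparts for \eqref{dw} with $a\equiv1$ were obtained under various restrictions in \cite{Ham,HKN1,HKN2,INZ}.

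For $\alpha=1$ no parabolic approximation is available. Indeed, the equation
\begin{equation}\label{lim}
\partial_t^2U-\Delta U+\frac{\mu}{|x|}\partial_tU+|U|^{p-1}U=0
\end{equation}
is invariant under $U\mapsto\Lambda^{2/(p-1)}U(\Lambda t,\Lambda x)$, so that no term is negligible. Nonlinear results for the critical damping have concerned small data and nonlinearities of source type; see Ikeda and Sobajima \cite{IS}, Sobajima \cite{So}, and Adamson, Metcalfe, and Wang \cite{AMW}. To our knowledge, neither the sharp decay rate nor an asymptotic profile has been found for \eqref{dw} with $\mu>0$.

We use the following standard facts from \cite[Proposition 1.2 and Appendix A]{Wa}.

\begin{proposition}\label{prop:ex}
For $(u_0,u_1)\in H^1\times L^2$, the problem \eqref{dw} has a unique global mild solution with $(u,\partial_tu)\in C([0,\infty);H^1\times L^2)$. It depends continuously on the data on compact time intervals, and its support expands with speed at most one. It is a strong solution if $(u_0,u_1)\in H^2\times H^1$.
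\end{proposition}

The same holds backward in time, because $|\frac{d}{dt}E[u]|\le2\|a\|_{L^\infty}E[u]$.

\begin{definition}
Let $X_R$ be the space of data in $H^1\times L^2$ supported in $\{|x|\le R\}$, and let $X=\bigcup_{R>0}X_R$. A set $\mathcal O\subset X$ is called generic if $\mathcal O\cap X_R$ is open in $X_R$ for every $R$, and every element of $X$ is the limit of a sequence in $\mathcal O\cap X_R$ for some $R$.
\end{definition}

We put
\[
p_F=1+\frac{2}{n-1},\qquad p_\mu=1+\frac{4}{\mu+n-2},\qquad
\nu=\max\Bigl\{n,\ \frac{4}{p-1}+2-n\Bigr\}.
\]
Then $\mu<\nu$ means that $\mu<n$ or $p<p_\mu$, and $\mu>\nu$ means that $\mu>n$ and $p>p_\mu$. For $\mu>n$ we define
\begin{equation}\label{G}
G(t,x)=c_0\,(t+|x|)^{-\frac{\mu+n-1}{2}}\,(t-|x|)_+^{\frac{\mu-n+1}{2}},
\end{equation}
where $c_0>0$ is chosen so that $\int(\partial_tG+\mu G/|x|)\,dx=1$. This is a finite energy solution of the linear part of \eqref{lim}. Let $B$ be the unit ball. We denote by $\cS$ the set of $W\in H^1_0(B)$, extended by zero, such that
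\[
U_W(t,x)=t^{-\frac{2}{p-1}}W(x/t)
\]
solves \eqref{lim} in the sense of distributions on $(0,\infty)\times\R^n$. We write $\partial u=(\partial_tu,\nabla u)$. Our main result is the following.

\begin{theorem}\label{thm}
Assume \eqref{p} and \eqref{A}, and let $u$ be the solution of \eqref{dw} with data in $X$. Then the following statements hold as $t\to\infty$.
\begin{itemize}
\item[(i)] Let $\mu<\nu$. There exist $E_\infty\ge0$ and $\eta>0$, the latter independent of the data, such that
\[
E[u](t)=E_\infty t^{-\mu}+O(t^{-\mu-\eta}),\qquad
\int\Bigl(1-\frac{|x|}{t}\Bigr)_+e\,dx=O(t^{-\mu-\eta}).
\]
For generic data, $E_\infty>0$.
\item[(ii)] Let $\mu>n$ and $p>p_F$. Then $M_\infty=\lim_{t\to\infty}\int(\partial_tu+au)\,dx$ exists, and
\[
\|\partial u(t)-M_\infty\partial G(t)\|_{L^2}=o(t^{-n/2}).
\]
For generic data, $M_\infty\ne0$.
\item[(iii)] Let $\mu>n$ and $p=p_F$. Put $A=\int G(1,x)^pdx$ and $M_*(t)=(\frac{2A}{n-1}\log t)^{-(n-1)/2}$. Either $E[u](t)=O(t^{-n-\eta})$ for some $\eta>0$, or, for one choice of the sign,
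\[
\|\partial u(t)\mp M_*(t)\partial G(t)\|_{L^2}=o\bigl(M_*(t)t^{-n/2}\bigr).
\]
The second alternative holds for generic data.
\item[(iv)] Let $\mu>n$ and $p_\mu<p<p_F$. There is a nonempty set $\omega(u)\subset\cS$, compact and connected in $H^1_0(B)$, such that
\[
\min_{W\in\omega(u)}\|\partial u(t)-\partial U_W(t)\|_{L^2}=o(t^{-\nu/2}).
\]
Either $\omega(u)=\{0\}$ or $0\notin\omega(u)$, and the second alternative holds for generic data. If moreover $p\ge1+\frac2n$, then $\omega(u)$ is one of $\{0\}$, $\{V\}$, $\{-V\}$. Here $V\in\cS$ is radial, positive in $B$, and depends only on $n,p,\mu$.
\item[(v)] Let $\mu=\nu$. Then $E[u](t)=O(t^{-\mu+\ep})$ for every $\ep>0$.
\end{itemize}
\end{theorem}

\begin{corollary}
Let $\mu\ne\nu$. For all data in $X$ and all $t\ge2$,
\[
E[u](t)\le C\begin{cases}
t^{-\mu}&(\mu<n\ \text{or}\ p<p_\mu),\\
t^{-\frac{4}{p-1}+n-2}&(\mu>n,\ p_\mu<p<p_F),\\
t^{-n}(\log t)^{-(n-1)}&(\mu>n,\ p=p_F),\\
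t^{-n}&(\mu>n,\ p>p_F),
\end{cases}
\]
with $C$ depending on the data. For generic data the reverse inequality also holds, with a positive constant.
\end{corollary}

\begin{remark}
For $\alpha<1$, the upper bounds in \cite{Wa} become arbitrarily fast as $p\downarrow1$. For $\alpha=1$, the absorption improves the generic rate only until it reaches $t^{-\mu}$ at $p=p_\mu$. Below this exponent the wave front carries the energy. The number $p_\mu$ occurs in \cite{So} in a sufficient condition for small data global existence with a source term. Here it is an exact transition point.
\end{remark}

\begin{remark}
Part {\rm(i)} includes the powers $p\le1+\frac{2}{n-1+\mu}$. For these, a wave of the linear size $t^{-(n-1+\mu)/2}$ produces a potential $|u|^{p-1}$ which is not integrable along light rays. Accordingly, the proof does not compare $u$ with a linear solution for large times. For $\mu=0$, part {\rm(i)} is a generic and nonlinear form of the non-decay theorem of \cite{Mo}. For $a\equiv0$, quantitative decay of the potential energy is known from Yang \cite{Ya} and, in two dimensions, Wei and Yang \cite{WY}.
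\end{remark}

\begin{remark}
We do not determine the logarithmic factors on the borderline $\mu=\nu$. In {\rm(iv)} with $p<1+\frac2n$, we do not prove that $\omega(u)$ is a single point. Dimensions $n\le2$, exterior domains, and data without compact support are not treated.
\end{remark}

The proof combines two multipliers. The first is $t^\mu(\partial_tu+\frac{\mu}{2t}u)$, of the classical type used in \cite{ITY,Ma,MN}. It reduces the problem to quantities which are small for waves travelling near the light cone. The second is built from the scaling vector field and explicit powers of $t+|x|$ and $t-|x|$. It controls those quantities for every $p$, and it gives a Lyapunov functional for \eqref{lim}. This functional is a forward and damped analogue of the one used in blow-up theory by Antonini and Merle \cite{AM} and Merle and Zaag \cite{MZ}. Self-similar solutions for the damping $\mu/|x|$ were used as test functions in \cite{IS}. For the lower bounds with $\mu>\nu$ we separate the mode which carries the mass, as Gallay and Raugel \cite{GR} did in parabolic scaling variables.

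Section 2 contains the two multiplier estimates. In Section 3 we prove parts (i) and (v). Section 4 studies the linear equation for $\mu>n$, and Section 5 proves parts (ii)--(iv). The profile equation is discussed in Appendix A.

Finally, we fix the notation. The letters $c$ and $C$ stand for positive constants, and $A_1\simeq A_2$ means $cA_2\le A_1\le CA_2$. We put $f(u)=|u|^{p-1}u$, $\Box=\partial_t^2-\Delta$, and
\begin{gather*}
d=n-1,\qquad k=\frac{d+\mu}{2},\qquad r=|x|,\qquad y=\frac xt,\qquad b=a-\frac\mu r,\\
v=t+r,\qquad\sigma=t-r,\qquad\tau^2=v\sigma,\\
L=\partial_t+\partial_r,\qquad\Lb=\partial_t-\partial_r,\qquad S=t\partial_t+r\partial_r,\qquad K=r\partial_t+t\partial_r.
\end{gather*}
Thus $S+K=vL$ and $S-K=\sigma\Lb$. The angular part of the gradient is denoted by $\nabla_\perp$.

\section{Preliminaries}
The equation is autonomous, so for data in $X_R$ we may move the initial time to $t_0=R+1$. By a \emph{solution in the cone} we mean a mild solution on some interval $[t_0,\infty)$, $t_0\ge1$, which vanishes for $r>t-1$. An estimate is \emph{locally uniform} if its constant depends on the solution only through $t_0$ and an upper bound for the $H^1\times L^2$ norm at $t_0$.

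This shift does not affect Theorem \ref{thm}. Indeed, for a self-similar function $U$ with nonzero profile in $H^1_0(B)$, scaling and the strong continuity of dilations give
\begin{equation}\label{shift}
\|\partial U(t+t_0)-\partial U(t)\|_{L^2}=o(\|\partial U(t)\|_{L^2}),
\end{equation}
uniformly on compact sets of nonzero profiles.

\begin{lemma}\label{lem:a}
For $t\ge1$ and $0<r\le t$, we have
\[
a\le\frac Cr,\qquad|b|\le Cr^{-1-\delta},\qquad ta-\mu\ge-Ct^{-\delta},\qquad\frac{(rb)^2}{1+ta}\le Ct^{-\delta}.
\]
\end{lemma}
\begin{proof}
The first two bounds follow from \eqref{A}. If $\mu=0$, the third is trivial, and the last quotient is at most $r^2a/t\le Ct^{-\delta}$.

Let $\mu>0$. For $r\ge R_0$ with $R_0$ large, $a$ is bounded below by the decreasing function $\mu/r-Cr^{-1-\delta}$. For $r\le R_0$ we have $ta\ge ct$. This gives the third bound. The fourth follows from $a\ge c(1+r)^{-1}$ and $r|b|\le C(1+r)^{-\delta}$.
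\end{proof}

To treat linear and nonlinear equations together, we consider
\begin{equation}\label{gen}
\Box u+a\partial_tu+\lambda f(u)=h,\qquad\lambda\in\{0,1\},\quad h\in L^1_{\rm loc}(L^2).
\end{equation}
For $\lambda=0$ we omit the potential term from the energy $E$. We put
\[
Y(t)=\frac1t\int\frac{u^2}{r}\,dx.
\]
If $u$ vanishes for $r>t$, Hardy's inequality gives $t^{-2}\|u\|_{L^2}^2\le Y\le CE$.

\begin{lemma}\label{lem:E}
Let $u$ be a mild solution of \eqref{gen} for $t\ge T\ge1$ which vanishes for $r>t$. Define
\[
\cE(t)=t^\mu E+\frac\mu2t^{\mu-1}\int uu_t\,dx+\frac\mu4t^{\mu-2}\int(ta-\mu+1)u^2dx.
\]
Then $|\cE-t^\mu E|\le Ct^\mu\sqrt{EY}$ and
\begin{equation}\label{Eid}
\begin{aligned}
\cE'={}&-t^{\mu-1}\int(ta-\mu)u_t^2\,dx-\frac{\lambda\mu(p-1)}{2(p+1)}t^{\mu-1}\int|u|^{p+1}dx\\
&+\frac{\mu(\mu-1)}{4}t^{\mu-3}\int(ta-\mu+2)u^2dx+t^\mu\int h\Bigl(u_t+\frac{\mu}{2t}u\Bigr)dx.
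\end{aligned}
\end{equation}
Moreover, with $C$ independent of $u$ and $T$,
\begin{equation}\label{Eest}
t^\mu E(t)\le C\Bigl(T^\mu E(T)+t^\mu Y(t)+\int_T^ts^\mu\bigl(s^{-1}Y+\|h\|_{L^2}E^{1/2}\bigr)ds\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
Multiplying \eqref{gen} by $t^\mu(u_t+\frac{\mu}{2t}u)$ gives \eqref{Eid}; the terms with $|\nabla u|^2$ cancel. The bound for $\cE-t^\mu E$ follows from $a\le C/r$ and $Y\le CE$. In particular $t^\mu E\le2\cE+Ct^\mu Y$ and $|\cE|\le Ct^\mu E$. By Lemma \ref{lem:a},
\[
\cE'\le Ct^{-1-\delta}\cE+Ct^{\mu-1}Y+Ct^\mu\|h\|_{L^2}E^{1/2},
\]
and Gronwall's inequality yields \eqref{Eest}.
\end{proof}

Next we introduce the weights for the second multiplier.

\begin{definition}
For $\beta,j\in\R$ and $0<r<t$, we define
\begin{gather*}
\Phi=v^{-\frac{j+\beta}{2}}\sigma^{\frac{j-\beta}{2}},\qquad m=v^{k-d-j}\sigma^{j-k},\qquad D=2(k-\beta)+\frac{\mu\sigma}{r},\\
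P=(j-\beta)(2k-j-\beta)+(jd-\beta\mu)\frac\sigma r.
\end{gather*}
\end{definition}

These functions are homogeneous in $(t,x)$ of degrees $-\beta$, $-d$, $0$, and $0$, respectively.

\begin{lemma}\label{lem:conj}
For every function $z$, we have
\begin{equation}\label{conj}
\frac m\Phi\Bigl(\Box+\frac\mu r\partial_t\Bigr)(\Phi z)=\partial_t(mz_t)-\dv(m\nabla z)+\frac{m}{\tau^2}(D\,Sz+Pz).
\end{equation}
\end{lemma}
\begin{proof}
We use
\[
\frac{L\Phi}{\Phi}=-\frac{j+\beta}{v},\quad\frac{\Lb\Phi}{\Phi}=\frac{j-\beta}{\sigma},\quad\frac{Lm}{m}=\frac{2(k-d-j)}{v},\quad\frac{\Lb m}{m}=\frac{2(j-k)}{\sigma}.
\]
After we divide by $m$ and subtract $\Box z$, the first order terms on both sides are
\[
\Bigl(\frac{j-\beta}{\sigma}+\frac{\mu}{2r}\Bigr)Lz+\Bigl(-\frac{j+\beta}{v}+\frac{\mu}{2r}\Bigr)\Lb z.
\]
The zeroth order terms agree because
\[
\frac{\tau^2}{\Phi}\Bigl(L\Lb+\frac{\mu-d}{2r}L+\frac{\mu+d}{2r}\Lb\Bigr)\Phi=\beta^2-j^2+j\mu-\beta d+(jd-\beta\mu)\frac tr=P.\qedhere
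\]
\end{proof}

Let $u$ solve \eqref{gen} with $h=0$ and vanish for $r>t-1$. For $z=u/\Phi$ and $\theta\ge0$ we define
\begin{align*}
\cN_0&=\int\frac m\sigma z^2dx,\qquad
\cN_1=\int m\bigl(v(Lz)^2+\sigma(\Lb z)^2+t|\nabla_\perp z|^2\bigr)dx,\\
\cN_2&=\lambda t\int m\Phi^{p-1}|z|^{p+1}dx,\qquad\cN=\cN_0+\cN_1+\cN_2,\\
\cD&=\int\frac m\sigma(1+ta)(Sz)^2dx,\qquad
\mathcal Q=t\int m\Bigl(\frac{(Kz)^2+Pz^2}{\tau^2}+|\nabla_\perp z|^2\Bigr)dx,\\
\cL_\theta&=\int m\Bigl(\frac v4(Lz)^2+\frac\sigma4(\Lb z)^2+\frac t2|\nabla_\perp z|^2+\theta zz_t+\frac{t(P+\theta D)}{2\tau^2}z^2\Bigr)dx+\frac{\cN_2}{p+1}.
\end{align*}
Put $\nu_\beta=2\beta+2-n$. Since $m\Phi^{-2}\simeq t^{2\beta-d}(\sigma/t)^{\beta-k}$ and $\Phi Sz=Su+\beta u$, we have
\begin{equation}\label{equiv}
\begin{aligned}
\cN&\simeq t^{\nu_\beta}\int\Bigl(\frac\sigma t\Bigr)^{\beta-k}\Bigl((Lu)^2+|\nabla_\perp u|^2+\frac\sigma t(\Lb u)^2+\frac{u^2}{t\sigma}+\lambda|u|^{p+1}\Bigr)dx,\\
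\cD&\simeq t^{\nu_\beta}\int\Bigl(\frac\sigma t\Bigr)^{\beta-k}\frac{1+ta}{t\sigma}(Su+\beta u)^2dx.
\end{aligned}
\end{equation}
We shall always have $\beta<k$, so that $(\sigma/t)^{\beta-k}\ge1$. Hardy's inequality in the ball $\{r<t/2\}$ and the relations between $S,K,L,\Lb$ give
\begin{gather}
\int\frac{mz^2}{\sigma|y|^2}dx+t^{\nu_\beta}Y+|\cL_\theta|\le C\cN,\label{hardy}\\
\int\frac m\sigma(Kz)^2dx\le C(\cD+\cN_1),\qquad
\cN_1\le C\cD+C\int m\Bigl(\frac{(Kz)^2}{\sigma}+t|\nabla_\perp z|^2\Bigr)dx.\label{SK}
\end{gather}

\begin{lemma}\label{lem:L}
Let $0\le\theta<2(k-\beta)$. There are constants $c,C,T_0$, independent of $u$, such that
\begin{equation}\label{Llow}
\cL_\theta\ge c(\cN_1+\cN_2)+\frac t2\int\frac{mP}{\tau^2}z^2dx
\end{equation}
and, for $t>T_0$ in the sense of distributions,
\begin{equation}\label{Lineq}
t\cL_\theta'+c\cD+\theta\mathcal Q+\Bigl(\theta+\frac{(p-1)\beta-2}{p+1}\Bigr)\cN_2\le Ct^{-\delta}\cN.
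\end{equation}
\end{lemma}
\begin{proof}
Since $2z_t=Lz+\Lb z$ and $v^{-1}+\sigma^{-1}=2t/\tau^2$, we have
\[
|\theta zz_t|\le(1-\ep)\Bigl(\frac v4(Lz)^2+\frac\sigma4(\Lb z)^2\Bigr)+\frac{\theta^2t}{2(1-\ep)\tau^2}z^2.
\]
For small $\ep$ we have $\theta/(1-\ep)\le D$, and \eqref{Llow} follows.

The functionals in \eqref{Lineq} are continuous in $(u,u_t)\in H^1\times L^2$ when the supports stay away from $r=t$. By approximation we may therefore assume that $u$ is a strong solution. We multiply the equation by $m\Phi^{-1}(Sz+\theta z)$ and use \eqref{conj}. If $g$ is homogeneous of degree $\gamma$, then
\[
g\,SF=\partial_t(tgF)+\dv(xgF)-(n+1+\gamma)gF.
\]
Hence the terms $m\tau^{-2}PzSz$ and $m\tau^{-2}DzSz$ are space-time divergences. With $\Gamma=z_t^2-|\nabla z|^2$, the product of $\partial_t(mz_t)-\dv(m\nabla z)$ and $Sz$ equals a divergence minus $m(\Gamma+\frac12S\Gamma)$. This last expression is again a divergence, because $n+1-d=2$. The weight $m\Phi^{p-1}$ has degree $-d-(p-1)\beta$. Finally,
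\[
-\Gamma=\tau^{-2}\bigl((Kz)^2-(Sz)^2\bigr)+|\nabla_\perp z|^2.
\]
Integrating in $x$, we obtain
\begin{multline*}
t\cL_\theta'+t\int\frac{m}{\tau^2}(D-\theta)(Sz)^2dx+\theta\mathcal Q+\Bigl(\theta+\frac{(p-1)\beta-2}{p+1}\Bigr)\cN_2\\
=-t\int\frac m\Phi\,bu_t(Sz+\theta z)\,dx.
\end{multline*}

Now $\Phi^{-1}u_t=t\tau^{-2}(Sz-|y|Kz+O(|z|))$. We move the term containing $tb(Sz)^2$ to the left. By Lemma \ref{lem:a}, for large $t$ the resulting coefficient satisfies
\[
D-\theta+tb=2(k-\beta)-\theta+(ta-\mu)\ge c(1+ta).
\]
The remaining integrand is at most $Cm/\sigma$ times
\[
t|b|(|y||Kz|+|z|)(|Sz|+|z|)\le\ep(1+ta)(Sz)^2+C_\ep t^{-\delta}\Bigl((Kz)^2+\frac{z^2}{|y|^2}\Bigr).
\]
Here we used the last bound of Lemma \ref{lem:a} and $t|b||y|^2\le Ct^{-\delta}$. We take $\ep$ small and $T_0$ large, and conclude by \eqref{hardy} and \eqref{SK}.
\end{proof}

\begin{proposition}\label{prop:int}
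Let $u$ be a solution of the nonlinear equation in the cone. Let $0<\beta<k-\frac{1}{p+1}$, and assume that $\beta<d$ or $\beta\le\frac{2}{p-1}$. Then, locally uniformly,
\[
\cN(t)+\int_t^{2t}\cD(s)\frac{ds}{s}\le C\qquad(t\ge t_0).
\]
\end{proposition}
\begin{proof}
By \eqref{equiv}, the choice of $j$ is at our disposal. On bounded time intervals the claim follows from the energy inequality. We take $\theta=\frac{2}{p+1}$. Then $\theta<2(k-\beta)$, and the coefficient of $\cN_2$ in \eqref{Lineq} is positive. We claim that, for a suitable $j$, some $c>0$, and every $\ep>0$,
\begin{equation}\label{Plow}
t\int\frac{mP}{\tau^2}z^2dx\ge c\cN_0-\ep(\cN_1+\cN_2)-C_\ep.
\end{equation}

Let $\beta<d$. If $\mu\le d$, we choose $j=k$ and get $P\ge(k-\beta)^2$. If $\mu>d$, we choose $j=\mu$ and get $P\ge(\mu-\beta)(d-\beta)$. In both cases \eqref{Plow} is clear.

Let $\beta\le\frac{2}{p-1}$. We choose $j=k$. Then $P\ge c-C|y|^{-1}\mathbf 1_{B'}(y)$ for a ball $B'$ centered at the origin with radius less than one. For $\tilde z(y)=z(t,ty)$, the inequalities of Hardy and Young give
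\[
\int_{B'}\frac{\tilde z^2}{|y|}dy\le\ep\int_{B'}(|\nabla\tilde z|^2+|\tilde z|^{p+1})\,dy+C_\ep.
\]
Moreover,
\[
\cN_1\ge c\int_{B'}|\nabla\tilde z|^2dy,\qquad\cN_2\ge ct^{2-(p-1)\beta}\int_{B'}|\tilde z|^{p+1}dy.
\]
Since $t\ge1$, this proves \eqref{Plow}.

By \eqref{hardy}--\eqref{Plow}, for large $t$ we have
\[
c\cN-C\le\cL_\theta\le C\cN,\qquad t\cL_\theta'+c(\cN+\cD)\le C.
\]
The proposition follows by integration.
\end{proof}

\section{Proof of Theorem \ref{thm}: first part}
In this section we prove (i) and (v). Put $\beta_*=\max\{d,\frac{2}{p-1}\}$. Then $\nu_\beta=\nu$ for $\beta=\beta_*$, and $\nu_\beta=\mu$ for $\beta=k-\frac12$.

\subsection{Upper bounds}
Let $\mu\ge\nu$, so that $\beta_*\le k-\frac12<k-\frac{1}{p+1}$. Proposition \ref{prop:int} applies to all $\beta\in(0,\beta_*)$, and also to $\beta=\beta_*$ if $p\le p_F$. It gives $Y\le Ct^{-\nu_\beta}$. From \eqref{Eest} we obtain the locally uniform bounds
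\begin{equation}\label{upper}
E(t)\le C_\ep t^{-\nu+\ep}\quad(\mu\ge\nu),\qquad E(t)\le Ct^{-\nu}\quad(\mu>\nu,\ p\le p_F).
\end{equation}
In particular, (v) holds.

Let now $\mu<\nu$. Since $p>1$, we can choose
\[
k-\frac12<\beta<\min\Bigl\{\beta_*,\ k-\frac{1}{p+1}\Bigr\}.
\]
Then $\eta_0=\nu_\beta-\mu$ is positive, and Proposition \ref{prop:int} gives
\begin{equation}\label{bad}
Y(t)+\int\Bigl(\frac\sigma te+|u|^{p+1}\Bigr)dx\le Ct^{-\mu-\eta_0}.
\end{equation}
By \eqref{Eest}, $t^\mu E(t)$ is bounded.

For $r\ge t/2$ we have $|ta-\mu|\le C(\sigma/t+t^{-\delta})$. For $r<t/2$ we write $tu_t=(Su+\beta u)-ru_r-\beta u$ and use $a\le C/r$ and \eqref{equiv}. In this way we find
\[
t^\mu\int|ta-\mu|u_t^2\,dx\le Ct^{-\eta_0}(1+\cD)+Ct^{-\delta}.
\]
We insert this and \eqref{bad} into \eqref{Eid} and sum over dyadic time intervals. This gives $\int_t^\infty|\cE'|\,ds\le Ct^{-\eta}$ with $\eta=\min\{\eta_0/2,\delta\}$. We also have $|\cE-t^\mu E|\le Ct^{-\eta}$. Therefore
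\begin{equation}\label{rate}
|t^\mu E(t)-E_\infty|\le Ct^{-\eta}
\end{equation}
for some $E_\infty\ge0$, locally uniformly. This and \eqref{bad} are the estimates in (i).

\subsection{Generic positivity of the limit}
In this subsection we return to the initial time $0$. The estimate \eqref{rate} remains valid for $t\ge1$, uniformly on bounded subsets of $X_R$. Hence $E_\infty$ is continuous on $X_R$, and $\{E_\infty>0\}$ is open there.

To prove density, let $u$ have data in $X_R$, $R\ge1$. Fix a nonzero $\varphi\in C_0^\infty((R,R+1))$, and let $0<\ep<1$ and $T\ge1$. Let $\tilde a$ be smooth with $|a-\tilde a|\le\ep'\le1/T$ on $\{r\le T+R+1\}$. For large $N$ we put
\begin{gather*}
\tilde u=\frac\ep N\Psi(t,x)\sin N(r-t),\\
\Psi=\varphi(r-t)r^{-d/2}\exp\Bigl(-\frac12\int_{r-t}^r\tilde a\Bigl(\frac{sx}{r}\Bigr)ds\Bigr).
\end{gather*}
Since $2L\Psi+(d/r+\tilde a)\Psi=0$, on $[0,T]$ we have
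\[
\Box\tilde u+a\tilde u_t+f(\tilde u)=-\ep(a-\tilde a)\Psi\cos N(r-t)+O(N^{-1})\quad\text{in }L^2.
\]
The supports of $u$ and $\tilde u$ are disjoint, so $u+\tilde u$ solves the nonlinear equation with the same error.

Let $u^*$ be the exact solution with the initial data of $u+\tilde u$. For large $N$, these data lie in $X_{R+1}$, at distance at most $C\ep$ from $(u_0,u_1)$. The map $f:H^1\to L^2$ is Lipschitz on bounded sets. Thus Gronwall's inequality gives
\[
\limsup_{N\to\infty}\|\partial(u^*-u-\tilde u)(T)\|_{L^2}\le C_T\ep'.
\]
On the other hand, \eqref{A} implies
\[
\lim_{N\to\infty}\|\partial\tilde u(T)\|_{L^2}^2=\ep^2\int\Psi(T,x)^2dx\ge c_1\ep^2T^{-\mu},
\]
with $c_1>0$ independent of $\ep,\ep',T$.

We first choose $T$ so that the right-hand side of \eqref{rate} is smaller than $c_1\ep^2/8$ for all the data under consideration. Then we take $\ep'$ small and $N$ large, so that $T^\mu E[u^*](T)\ge c_1\ep^2/4$. It follows that $E_\infty>0$ for $u^*$. Since $\ep$ is arbitrary, the proof of (i) is complete. \qed

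\section{The linear equation for $\mu>n$}
Let $\mu>n$. For $\beta=d$ and $j=\mu$ we have $P=0$ and $\Phi=G/c_0$. By Lemma \ref{lem:conj}, $\Box G+\frac\mu rG_t=0$ inside the cone. The equation also holds across $r=t$. Indeed, cutting off $G$ at $\sigma\simeq\ep$ produces the error $O(\ep^{-1}(|LG|+G))$ on that layer, which tends to zero in $L^1_{\rm loc}$. Since $k-d>1/2$, the function $G$ has finite energy. Thus it is a mild solution of $\Box G+aG_t=bG_t$.

For a pair $\vec u=(u,u_t)$ supported in $\{r\le t\}$ we put
\[
\|\vec u\|_t=t^{n/2}\|\partial u\|_{L^2},\qquad M[\vec u]=\int(u_t+au)\,dx.
\]
We call $M$ the mass. It satisfies $|M[\vec u]|\le C\|\vec u\|_t$, and it is conserved by the homogeneous linear equation. The norm $\|\vec G(t)\|_t$ is constant, and Lemma \ref{lem:a} gives
\begin{equation}\label{Gerr}
\begin{gathered}
M_G(t):=M[\vec G(t)]=1+O(t^{-\delta}),\\
|tM_G'|+t^{1+n/2}\|bG_t\|_{L^2}\le Ct^{-\delta}.
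\end{gathered}
\end{equation}

\begin{lemma}\label{lem:gap}
There are $\eta,C,T_0>0$ with the following property. If $T\ge T_0$, $\Box u+au_t=0$, and $\vec u(T)$ has zero mass and support in $\{r\le T\}$, then
\[
\|\vec u(t)\|_t\le C(T/t)^\eta\|\vec u(T)\|_T\qquad(t\ge T).
\]
\end{lemma}
\begin{proof}
We translate time so that the data are given at $2T$. It suffices to prove the estimate after this translation. We use the functionals of Section 2 with $\lambda=0$, $\beta=d$, and $j=\mu$. Then $\cN(2T)\le C\|\vec u(2T)\|_{2T}^2$, because the data are supported in $|y|\le1/2$.

We claim that $\cN_0\le C\cN_1$ for large $t$. Put $\gamma=k-d$ and $\tilde z(y)=z(t,ty)$, and let $\bar z$ be the mean of $\tilde z$ over $\{|y|<1/2\}$. Both $m$ and $\Phi$ are comparable to $t^{-d}(1-|y|)^\gamma$. The one-dimensional Hardy inequality near $|y|=1$ and the Poincar\'e inequality give
\[
\int_B(1-|y|)^{\gamma-1}|\tilde z-\bar z|^2dy\le C\int_B(1-|y|)^{\gamma+1}|\nabla\tilde z|^2dy\le C\cN_1.
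\]
The vanishing of the mass reads
\[
0=\bar zM_G+\int\bigl(Gz_t+(G_t+aG)(z-\bar z)\bigr)dx.
\]
We have $|G_t+aG|\le Ct^{-n}|y|^{-1}(1-|y|)^{\gamma-1}$ and $\int m\sigma z_t^2dx\le C\cN_1$. By the Schwarz inequality, the last integral is $O(\cN_1^{1/2})$. Hence $|\bar z|^2\le C\cN_1$ by \eqref{Gerr}, and the claim follows.

Fix $0<\theta<2\gamma$. By Lemma \ref{lem:L}, \eqref{SK}, and the claim, we have $\cL_\theta\simeq\cN$ and $t\cL_\theta'+2\eta\cL_\theta\le0$ for large $t$ and some $\eta>0$. We may assume $n+2\eta<\mu$. Then $t^nY(t)\le C(T/t)^{2\eta}\cN(2T)$, and \eqref{Eest} gives the conclusion.
\end{proof}

From now on $\eta$ denotes the constant of Lemma \ref{lem:gap}. Let $u$ solve $\Box u+au_t=h$ and vanish for $r>t$. For large $t$ we define
\[
\xi(t)=\frac{M[\vec u(t)]}{M_G(t)},\qquad Z(t)=\|\vec u(t)-\xi(t)\vec G(t)\|_t,\qquad H(t)=t^{1+n/2}\|h(t)\|_{L^2}.
\]
Then $\|\vec u\|_t\simeq|\xi|+Z$. Since $M'=\int h\,dx$, \eqref{Gerr} gives
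\begin{equation}\label{xi}
|t\xi'|\le C(H+t^{-\delta}|\xi|).
\end{equation}
The pair $\vec u-\xi\vec G$ solves the linear equation, written as a first order system, with the forcing term $(0,h-\xi bG_t)-\xi'\vec G$. The mass of this term is $M'-(\xi M_G)'=0$. Duhamel's formula and Lemma \ref{lem:gap} therefore give
\begin{equation}\label{Z}
Z(t)\le C\Bigl(\frac Tt\Bigr)^\eta Z(T)+C\int_T^t\Bigl(\frac st\Bigr)^\eta\bigl(H(s)+s^{-\delta}|\xi(s)|\bigr)\frac{ds}{s}.
\end{equation}

\begin{lemma}\label{lem:cone}
{\rm(a)} For each $\kappa\in(0,\eta/4]$ there are $\ep_0,T_1>0$ with the following property. If $T\ge T_1$, $Z(T)<\ep_0|\xi(T)|$, and $H\le\ep_0\|\vec u\|_t$ on $[T,T']$, then
\[
Z\le\kappa|\xi|,\qquad|t\xi'|\le\kappa|\xi|\qquad\text{on }[T,T'].
\]
{\rm(b)} Suppose that $H=o(\|\vec u\|_t)$ as $t\to\infty$. Then either $\|\vec u\|_t=O(t^{-\eta/2})$, or $\xi\ne0$ for large $t$ and $Z=o(|\xi|)$. The two alternatives exclude each other.
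\end{lemma}
\begin{proof}
(a) Take $\ep_0<\kappa$. As long as $Z\le\kappa|\xi|$, \eqref{xi} gives
\[
|t\xi'|\le C(\ep_0+T_1^{-\delta})|\xi|\le\kappa|\xi|,
\]
if $\ep_0$ is small and $T_1$ is large. Thus $\xi$ does not vanish, and $|\xi(s)|\le(t/s)^\kappa|\xi(t)|$ for $s\le t$. Now \eqref{Z} improves the assumed bound to $Z\le C(\ep_0+T_1^{-\delta})|\xi|\le\frac\kappa2|\xi|$. A continuity argument proves (a).

(b) Suppose that, for some $\ep_0>0$, we have $Z\ge\ep_0|\xi|$ for all large $t$. Then $H+t^{-\delta}|\xi|=o(Z)$, and Gronwall's inequality applied to \eqref{Z} gives the first alternative. Otherwise, (a) applies for every $\kappa$ and gives the second. In that case $|\xi|\ge ct^{-\eta/4}$, which excludes the first.
\end{proof}

\section{Proof of Theorem \ref{thm}: second part}
Throughout this section $\mu>\nu$, and $u$ is a solution of the nonlinear equation in the cone.

\subsection{Convergence to self-similar solutions for $p\le p_F$}\label{sec:conv}
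We take $\beta=\frac{2}{p-1}$ and $j=k$, and put $w(t,y)=t^\beta u(t,ty)$. By \eqref{upper}, $w$ is bounded in $H^1_0(B)$ and $t\partial_tw$ is bounded in $L^2(B)$. By Proposition \ref{prop:int}, $\cN$ is bounded. Lemma \ref{lem:L} with $\theta=0$ reads $t\cL_0'+c\cD\le Ct^{-\delta}$. Therefore $\cL_\infty=\lim_{t\to\infty}\cL_0(t)$ exists, and
\begin{equation}\label{lyap}
\cL_\infty+c\int_T^\infty\cD\frac{dt}{t}\le\cL_0(T)+CT^{-\delta},\qquad\|t\partial_tw\|_{L^2}^2\le C\cD,
\end{equation}
for large $T$, with locally uniform constants.

Let $t_i\to\infty$. The embedding $H^1_0(B)\subset L^{2p}(B)$ is compact, since $p\le p_F<\frac{n}{n-2}$. By \eqref{lyap}, there are a subsequence and a function $W\in H^1_0(B)$ such that
\begin{equation}\label{weak}
\sup_{t_i/\Lambda\le t\le\Lambda t_i}\|w(t)-W\|_{L^{2p}}\to0\qquad\text{for every }\Lambda>1.
\end{equation}
Since $t_ia(t_ix)\to\mu/|x|$ in $L^2_{\rm loc}$, we can pass to the limit in the equation for $t_i^\beta u(t_it,t_ix)$. Thus $W\in\cS$. By \eqref{equiv} and lower semicontinuity, $W$ also belongs to the space $\cY$ of functions in $H^1_{\rm loc}(B)$ with
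\[
\int_B(1-|y|)^{\beta-k}\Bigl((1-|y|)|\nabla W|^2+|\nabla_\perp W|^2+\frac{W^2}{1-|y|}+|W|^{p+1}\Bigr)dy<\infty.
\]

We show that the convergence is strong. The difference $u-U_W$ is a finite energy solution of \eqref{gen} with $\lambda=0$ and $h=f(U_W)-f(u)-b\,\partial_tU_W$. We have
\[
t^{1+\nu/2}\|h\|_{L^2}\le\|f(w)-f(W)\|_{L^2}+\|tb(ty)(y\cdot\nabla W+\beta W)\|_{L^2}.
\]
The right-hand side tends to zero uniformly on $[t_i/\Lambda,t_i]$. For the first term this follows from \eqref{weak}. For the second it follows from $|tb(ty)|\le C/|y|$, Hardy's inequality, and dominated convergence. For this difference, $t^\nu Y=\int|y|^{-1}|w-W|^2dy$ also tends to zero on that interval, and $t^\nu E$ is bounded. Hence \eqref{Eest} gives
\[
\limsup_{i\to\infty}t_i^\nu\|\partial(u-U_W)(t_i)\|_{L^2}^2\le C\Lambda^{\nu-\mu}.
\]
Letting $\Lambda\to\infty$, we see that the left-hand side is zero.

Consequently, the continuous curve $w$ is precompact in $H^1_0(B)$. Its limit set $\omega(u)$ is a nonempty, compact and connected subset of $\cS\cap\cY$, and the convergence stated in (iv) holds. If $p=p_F$, Lemma \ref{lem:prof} (a) gives $\omega(u)=\{0\}$, that is,
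\begin{equation}\label{critzero}
\|\vec u(t)\|_t\to0\qquad(p=p_F).
\end{equation}

\begin{lemma}\label{lem:sign}
Either $\omega(u)=\{0\}$ and $\cL_\infty=0$, or $0\notin\omega(u)$ and $\cL_\infty<0$.
\end{lemma}
\begin{proof}
The identity
\[
\frac v2(Lz)^2+\frac\sigma2(\Lb z)^2=\frac{t(Sz)^2+t(Kz)^2-2r\,Sz\,Kz}{\tau^2}
\]
and \eqref{SK} show that
\[
2\cL_0=\mathcal Q+\cN_2-\frac{p-1}{p+1}\cN_2+O(\cD+\cD^{1/2}).
\]
With $\theta=\frac{2}{p+1}$, \eqref{Lineq} gives $\theta(\mathcal Q+\cN_2)\le-t\cL_\theta'+Ct^{-\delta}$, and $\cL_\theta$ is bounded. Moreover, $\cN_2\ge c\int|w|^{p+1}dy$.

Let $W\in\omega(u)$, and let $t_i$ be as in \eqref{weak}. We average over $[t_i,\Lambda t_i]$ with respect to $dt/t$, and let first $i\to\infty$ and then $\Lambda\to\infty$. We obtain
\[
\cL_\infty\le-c\int|W|^{p+1}dy.
\]
On the other hand, \eqref{Llow} and the lower bound for $P$ in the proof of Proposition \ref{prop:int} give $\cL_0\ge-C\|w\|_{H^1}^2$. Thus $0\in\omega(u)$ implies $\cL_\infty\ge0$. These two facts prove the lemma.
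\end{proof}

\subsection{A perturbation of the data}\label{sec:pert}
For a solution $u$ in the cone, put
\[
\chi_u(t)=t^{2-d(p-1)}\|\vec u(t)\|_t^{p-1}.
\]
For two such solutions, the Sobolev inequality on the ball $\{r<t\}$ gives
\begin{equation}\label{lip}
t^{1+n/2}\|f(u)-f(u^*)\|_{L^2}\le C(\chi_u+\chi_{u^*})\|\vec u-\vec u^{\,*}\|_t.
\end{equation}
Given $u$ and a large time $T$, let $u^\ep$ be the solution with
\begin{equation}\label{pert}
\vec u^{\,\ep}(T)=\vec u(T)+\ep\vec G(T-1),\qquad\ep>0.
\end{equation}
It is a solution in the cone on $[T,\infty)$. Solving backward, we see that its initial data are supported in a ball independent of $\ep$, and that they converge to the data of $u$ as $\ep\to0$.

By \eqref{shift}, for the difference $u^\ep-u$ the ratio $Z(T)/|\xi(T)|$ is independent of $\ep$ and tends to zero as $T\to\infty$. By \eqref{lip}, Lemma \ref{lem:cone} (a) therefore applies to this difference as long as $\chi_u+\chi_{u^\ep}$ stays small.

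\subsection{Proof of (ii) and (iii)}
Let $p\ge p_F$. We first show that
\begin{equation}\label{unif}
\lim_{t\to\infty}\chi_u(t)=0,\qquad\sup_{t\ge T}|\chi_{u^*}(t)-\chi_u(t)|\to0\quad\text{as }\vec u^{\,*}(T)\to\vec u(T),
\end{equation}
where $u^*$ ranges over the solutions in the cone. For $p>p_F$, \eqref{upper} gives $\chi_u\le Ct^{-c}$ locally uniformly. Then \eqref{unif} follows from continuous dependence on compact time intervals.

For $p=p_F$, in view of \eqref{critzero}, it suffices to prove the following stability property:
\begin{equation}\label{stab}
\sup_{t\ge T}\|\vec u(t)\|_t\le C_*\|\vec u(T)\|_T\quad\text{if $T$ is large and $\|\vec u(T)\|_T$ is small.}
\end{equation}
Put $\ep_1=\|\vec u(T)\|_T$, and use the notation of Section 4 with $h=-f(u)$. As long as $\|\vec u\|_t\le C_*\ep_1$, \eqref{Z} gives
\[
Z\le C\ep_1+C\bigl((C_*\ep_1)^p+T^{-\delta}C_*\ep_1\bigr)\le2C\ep_1,
\]
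provided that $\ep_1$ is small and $T$ is large in terms of $C_*$. Since $G>0$ in the cone, there is a fixed $\kappa>0$ such that $\int f(u)\,dx$ has the sign of $\xi$ whenever $Z\le\kappa|\xi|$. At such times $|M|$ does not increase. Hence $|M|\le C'\ep_1$ and $\|\vec u\|_t\le C''\ep_1$, with $C''$ independent of $C_*$. The choice $C_*=2C''$ proves \eqref{stab} by continuity.

By \eqref{lip} and \eqref{unif}, Lemma \ref{lem:cone} (b) applies to $u$. We call $u$ \emph{fast} if $\|\vec u\|_t=O(t^{-\eta/2})$. In that case $M\to0$ and $E=O(t^{-n-\eta})$. If $u$ is not fast, then $Z=o(|\xi|)$, and there are two cases.

For $p>p_F$, \eqref{xi} gives $|t\xi'|\le Ct^{-c}|\xi|$. Hence $\xi$ has a nonzero limit $M_\infty$, and the asymptotic formula in (ii) follows.

For $p=p_F$, we have $t^du(t,t\,\cdot)=M(t)(G(1,\cdot)+o(1))$ in $H^1_0(B)$. Since $dp=n+1$,
\[
tM'=-t\int f(u)\,dx=-(A+o(1))|M|^{p-1}M.
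\]
Integration gives $|M|^{1-p}=((p-1)A+o(1))\log t$. This is the formula in (iii).

It remains to show that generic solutions are not fast. Take $\kappa=\eta/4$ in Lemma \ref{lem:cone} (a). If $u$ is not fast, then by \eqref{unif} the assumptions of that lemma hold on some interval $[T,\infty)$ for all nearby solutions. These are therefore not fast either.

If $u$ is fast, we take $T$ large in \eqref{pert}. By \eqref{unif}, for small $\ep$ the lemma applies to $u^\ep-u$ on $[T,\infty)$. It gives $\|\vec u^{\,\ep}-\vec u\|_t\ge c_\ep t^{-\eta/4}$, so that $u^\ep$ is not fast. This completes the proof of (ii) and (iii). \qed

\subsection{Proof of (iv)}
Let $p<p_F$, so that $\ell=\beta-d>0$ for $\beta=\frac{2}{p-1}$. By Lemma \ref{lem:sign}, we have to show that $\cL_\infty<0$ for generic data. This condition is open in $X_R$ by \eqref{lyap}, since $\cL_0(T)$ depends continuously on the data.

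To prove density, suppose that $\omega(u)=\{0\}$. Then $t^\ell\|\vec u\|_t\to0$. Note that $\chi_u=(t^\ell\|\vec u\|_t)^{p-1}$. We fix a small $\kappa\le\min\{\ell/2,\eta/4\}$, then a small $\ep_1>0$, and then a large $T$ such that $t^\ell\|\vec u\|_t\le\ep_1/2$ for $t\ge T$. Let $u^\ep$ be given by \eqref{pert} with $\ep$ small. Let $t_\ep\in(T,\infty]$ be the first time at which $t^\ell\|\vec u^{\,\ep}\|_t=\ep_1$.

As explained in Section \ref{sec:pert}, the quantities $\xi$ and $Z$ of $u^\ep-u$ satisfy $Z\le\kappa|\xi|$ and $|t\xi'|\le\kappa|\xi|$ on $[T,t_\ep)$. In particular,
\begin{equation}\label{growth}
t^\ell|\xi(t)|\ge(t/s)^{\ell/2}s^\ell|\xi(s)|>0\qquad(T\le s\le t<t_\ep).
\end{equation}
Hence $t_\ep<\infty$. By continuous dependence, $t_\ep\to\infty$ as $\ep\to0$.

Put $w^\ep(t,y)=t^\beta u^\ep(t,ty)$. At times comparable to $t_\ep$, the contribution of $u$ to $w^\ep$ tends to zero. Since $\kappa$ is small, the rest is close to a multiple of $G(1,\cdot)$. Using \eqref{growth}, for each fixed $\Lambda>1$ we obtain
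\[
\|w^\ep(t_\ep)\|_{L^2}\ge c\ep_1-o(1),\qquad\|w^\ep(t_\ep/\Lambda)\|_{L^2}\le C\Lambda^{-\ell/2}\ep_1+o(1)
\]
as $\ep\to0$. We fix $\Lambda$ large. The second inequality in \eqref{lyap} and the Schwarz inequality then give
\[
\int_{t_\ep/\Lambda}^{t_\ep}\cD[u^\ep]\frac{dt}{t}\ge c_2>0
\]
for all small $\ep$. For every fixed large $T'$, the first inequality in \eqref{lyap} yields
\[
\limsup_{\ep\to0}\cL_\infty[u^\ep]\le\cL_0[u](T')+C(T')^{-\delta}-cc_2.
\]
As $T'\to\infty$, the right-hand side tends to $-cc_2$. Thus $\cL_\infty[u^\ep]<0$ for small $\ep$, which proves density.

In particular, $\cS\cap\cY\ne\{0\}$. If $p\ge1+\frac2n$, Lemma \ref{lem:prof} (b) shows that $\cS\cap\cY=\{0,V,-V\}$. Since $\omega(u)$ is connected, it consists of one of these points. This completes the proof of Theorem \ref{thm}. \qed

\appendix
\section{Self-similar profiles}

\begin{lemma}\label{lem:prof}
Let $\mu>\nu$.
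\begin{itemize}
\item[(a)] If $p=p_F$, then $\cS\cap\cY=\{0\}$.
\item[(b)] If $1+\frac2n\le p<p_F$, then $\cS\cap\cY$ contains at most one pair $\pm V$ of nonzero elements, and $V$ can be taken radial and positive in $B$.
\end{itemize}
\end{lemma}
\begin{proof}
We use the weights with $\beta=\frac{2}{p-1}$ and $j=\mu$ at $t=1$. Put $\ell=\beta-d\in[0,1]$, $\varrho=m\Phi^{-2}$, and $z=W/\Phi$. Then $P=-\ell(\mu/r-\beta)$. The quadratic form
\[
q(W)=\int_Bm\Bigl((1-r^2)z_r^2+|\nabla_\perp z|^2+\frac{P}{1-r^2}z^2\Bigr)dx
\]
is continuous on $\cY$. The space $C_0^\infty(B)$ is dense in $\cY$, since the error of a cut-off near $r=1$ is controlled by the term $W^2/(1-r)$. We apply \eqref{conj} to $U_W/\Phi$, which is homogeneous of degree zero. We find that every $W\in\cS\cap\cY$ satisfies
\begin{equation}\label{ell}
q(W,\varphi)+\int_B\varrho f(W)\varphi\,dx=0\qquad(\varphi\in\cY).
\end{equation}
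If $\ell=0$, then $q\ge0$, and the choice $\varphi=W$ proves (a).

Let $0<\ell\le1$. We claim that $q(W)\ge0$ whenever $W\in\cY$ has mean zero on the sphere $r=d/\mu$. With $r=\tanh\rho$, we have
\[
q(W)=\int_0^\infty\!\!\int_{\mathbb S^d}\Bigl(z_\rho^2+\frac{|\nabla_{\mathbb S^d}z|^2}{\sinh^2\rho}-\mathcal Vz^2\Bigr)e^{-\mu\rho}\sinh^d\rho\,dS\,d\rho,
\]
where $\mathcal V=\ell(\mu\coth\rho-\beta)$. The corresponding radial operator is $\mathcal A=-\partial_\rho^2-(d\coth\rho-\mu)\partial_\rho$. We use the standard ground state substitution: if there is a positive supersolution on an interval, the form is nonnegative on functions supported there. Functions may be cut off near the origin, because $n\ge3$.

The function $\phi_1=\sinh^\ell\rho$ satisfies
\[
\mathcal A\phi_1+\frac{\ell(\ell+d-1)}{\sinh^2\rho}\phi_1=\mathcal V\phi_1.
\]
The first nonzero eigenvalue of $-\Delta_{\mathbb S^d}$ is $d\ge\ell(\ell+d-1)$. Hence $q\ge0$ on functions whose spherical means all vanish.

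Next, $\psi=\mu\sinh\rho-d\cosh\rho$ vanishes only at $r=d/\mu$. It satisfies
\[
\mathcal A\psi=(\mu\coth\rho-d-1)\psi,\qquad(\psi')^2-\psi^2=\mu^2-d^2>0.
\]
Away from this zero, $\phi_0=|\psi|^\ell$ therefore satisfies
\[
\mathcal A\phi_0=\ell\Bigl(\mu\coth\rho-d-1+(1-\ell)\frac{(\psi')^2}{\psi^2}\Bigr)\phi_0\ge\mathcal V\phi_0.
\]
Hence $q\ge0$ on radial functions vanishing at $r=d/\mu$. The radial and nonradial parts are $q$-orthogonal, and the claim follows.

Suppose that $W\in\cS\cap\cY$ changes sign. Testing \eqref{ell} with its positive and negative parts $W_\pm$ gives $q(W_\pm)<0$, while $q(W_+,W_-)=0$. Thus $q$ is negative definite on a plane, which contradicts the claim. Every nonzero element of $\cS\cap\cY$ is therefore nonnegative up to a sign. It solves a locally uniformly elliptic equation whose potential lies in $L^s_{\rm loc}$ for some $s>n/2$. By the De Giorgi--Moser theory, it is continuous and positive in $B$.

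For uniqueness we follow Brezis and Oswald \cite{BO}. Let $V_1$ and $V_2$ be two positive solutions. For $\varphi\in C_0^\infty(B)$, testing the equation for $V_1$ with $\varphi^2/V_1$ gives
\[
q(\varphi)+\int_B\varrho V_1^{p-1}\varphi^2dx\ge0.
\]
By density we may take $\varphi=V_2$. With \eqref{ell}, this gives $\int\varrho(V_1^{p-1}-V_2^{p-1})V_2^2\,dx\ge0$. Adding the symmetric inequality, we obtain
\[
\int_B\varrho\,(V_1^{p-1}-V_2^{p-1})(V_1^2-V_2^2)\,dx\le0,
\]
so that $V_1=V_2$. By rotation invariance, this solution is radial.
\end{proof}

\end{document}
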